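\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\1}{{\mathbf{1}}}
\newcommand{\tM}{{t\mathcal{M}^\circ}}
\newcommand{\tMat}{{t\mathcal{M}^\circ_{\mathrm{a.t.}}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\newcommand\dash{\nobreakdash-\hspace{0pt}}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{void}[subsubsection]{}

\begin{document}

\title[Finite Quotients of the $t$-Motivic Galois Group]
 {Finite Quotients of the $t$-Motivic Galois Group}
\author{Claude}
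\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give an elementary proof of Taelman's theorem that the component
 group of the $t$\dash motivic Galois group of a field is its absolute
 Galois group. A count of degrees of polynomial matrices takes the place
 of the Tate conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $k$ of order $q$, an extension $K$ of $k$, an element
$\theta\in K$, and an absolute value on $K$ with $\|\theta\|>1$.
Anderson's $t$\dash motifs \cite{Anderson86} are $K[t]$\dash modules
equipped with an operator $\sigma$ that is semi-linear for the Frobenius
of $K$. Up to isogeny, and once duals have been adjoined, the
analytically trivial ones are the representations of an affine group
scheme $\Gamma_K$ over $k(t)$. This is due to Papanikolas
\cite{Papanikolas08} when $K$ is the algebraic closure of $k(\theta)$,
and to Taelman \cite{Taelman09} in general. Taelman went on to prove that
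\begin{enumerate}
 \item[i.] the component group $\pi_0(\Gamma_K)$ is
           $G_K=\Gal(K^s/K)$;
 \item[ii.] $\Gamma_{K^s}$ has no non-trivial finite quotient, \'etale
           or not, and so is connected.
\end{enumerate}

His proof descends to a finitely generated field and applies the Tate
conjecture for $t$\dash motifs, a theorem of Taguchi \cite{Taguchi95}
and Tamagawa \cite{Tamagawa94}. Two other routes to connectedness are
available over particular algebraically closed fields. The first
identifies the group of a $t$\dash motif with a difference Galois group,
and then uses the torsor of periods together with the facts that the
period field is separable over $K(t)$ and that $K(t)$ is algebraically
closed in it (\emph{see} \cite[\S\S 4--5]{Papanikolas08} and
\cite[Thm 2.2.1]{CPTY10}). The second, for mixed $t$\dash motifs,
combines Pink's results on Hodge groups with the function field Hodge
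conjecture \cite[Prop.~6.2]{HartlJuschka}.

In this note we prove (i) and (ii) together, over any $K$, with none of
these tools. The regular representation of a finite quotient of
$\Gamma_K$ is a $t$\dash motif $V$ whose tensor square is a sum of copies
of $V$. Two observations show that such a $V$ becomes trivial over $K^s$:
\begin{enumerate}
 \item[a.] squaring doubles degrees, so the matrices of the powers of
           $\sigma$ have bounded degree and satisfy a linear relation
           over $K$;
 \item[b.] this relation confines the coefficients of the inverse period
           matrix to a finite subset of $K^s$, and since they tend to
           zero the matrix is a polynomial.
\end{enumerate}
That is the whole argument (\S \ref{components}).

The use of tensor relations to detect finite group schemes comes from
Nori's work on finite vector bundles \cite{Nori76}, where such relations
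bound slopes. The passage from a relation between Frobenius iterates to a
separable extension is in the spirit of Lang \cite{Lang56} and
Lange--Stuhler \cite{LangeStuhler77}, though we use neither result.
So that nothing depends on the lemmas of \cite{Taelman09}, we also prove
the Tannakian duality and construct the map $\Gamma_K\to G_K$
(\S \ref{category} and \S \ref{galois}). These two sections are a
condensed account of arguments from \cite{Anderson86},
\cite{Papanikolas08} and \cite{Taelman09}, and claim no novelty.

Taelman passes from (ii) to (i) through a short exact sequence
\[ 1\to\Gamma_{K^s}\to\Gamma_K\to G_K\to 1 \]
\cite[Thm 4.2.1]{Taelman09}. Our proof does not need this sequence, and
in fact its exactness on the left requires a correction. We show that it
is always exact in the middle and on the right, and that it is exact on
the left if and only if $K$ is henselian. In particular left exactness
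fails for $K=k(\theta)$. (\S \ref{comparison})

\subsection{Notation}\label{notation}
Let $K^\dagger\supset K$ be a complete algebraically closed valued
extension, and take the separable closure $K^s$ inside it. Write
$T\subset K^\dagger[[t]]$ for the ring of power series whose coefficients
tend to zero, and $L$ for its fraction field. The map $\tau$ fixes $t$ and
raises coefficients to the $q$\dash th power; on matrices it acts
entrywise. By $nV$ we mean the direct sum of $n$ copies of $V$.
Representations are finite dimensional over $k(t)$, and $G_K$ is viewed
as a limit of finite constant group schemes over $k(t)$.

Besides Galois descent and the basic theory of affine group schemes, we
use the following standard results.
\begin{itemize}
 \item \emph{Weierstrass preparation}
   \cite[Cor.~2.2.4, Thm 2.2.9]{FvdP04}. Each non-zero ideal of $T$ is
   generated by a unique monic polynomial whose roots have absolute value
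   at most $1$.
 \item \emph{Tannakian duality}
   \cite[Cor.~2.9, Thm 2.11, Prop.~2.21]{DM82}. A rigid abelian tensor
   category with $\End(\1)=k(t)$ and a fibre functor (an exact faithful
   linear tensor functor to $k(t)$\dash vector spaces) is the category of
   representations of an affine group scheme. Tensor functors that respect
   the fibre functors are the pull-backs $f^*$ along homomorphisms $f$.
   Such an $f$ is faithfully flat if and only if $f^*$ is fully faithful
   with essential image closed under subobjects. It is a closed immersion
   if and only if every object in the target of $f^*$ is a sub-quotient of
   some $f^*V$.
\end{itemize}

\section{The Category of {\it t}-Motifs}\label{category}

\subsection{Denominators}

Note that $t-\theta$ is a unit in $T$, because $\|\theta\|>1$.

\begin{lemma}\label{denom}
 Let $R$ be $K[t]$ or $T$, and let $S$ and $S'$ be invertible matrices
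 over $R[1/(t-\theta)]$. If a matrix $F$ over the fraction field of $R$
 satisfies $FS=S'\tau(F)$, then $hF$ has entries in $R$ for some non-zero
 $h\in k[t]$.
\end{lemma}

\begin{corollary}\label{constants}
 $L^\tau=k(t)$.
\end{corollary}

\begin{proof}[Proofs]
 The common denominators of the entries of $F$ form an ideal of $R$. Let
 $h$ be its monic generator, with roots in the closed unit disc if $R=T$.
 Then $h$ and the entries of $hF$ generate the unit ideal. This property
 is preserved by $\tau$, so $\tau(h)$ is the corresponding generator for
 $\tau(F)$. By the equation, $h$ and $\tau(h)$ generate the same ideal of
 $R[1/(t-\theta)]$. If $R=T$ this gives $h=\tau(h)$ by uniqueness. If
 $R=K[t]$ it gives $\tau(h)=(t-\theta)^jh$ with $j\in\ZZ$, and $j=0$ by
 degrees. In both cases $h\in k[t]$.

 For the Corollary take $S=S'=1$ and use $T^\tau=k[t]$.
\end{proof}

\subsection{{\it t}-Motifs up to Isogeny}

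\begin{void}
 A \emph{$\sigma$\dash module} is a finite dimensional $K(t)$\dash vector
 space $V$ with a map $\sigma\colon V\to V$ that is given in coordinates by
 $x\mapsto S\tau(x)$, for an invertible matrix $S$. Morphisms are the
 linear maps commuting with $\sigma$, that is, the matrices $F$ with
 $FS=S'\tau(F)$. The tensor product has matrix $S\otimes S'$, the dual has
 matrix ${}^tS^{-1}$, and the unit is $\1=(K(t),\tau)$. A $\sigma$\dash
 stable subspace makes $S$ block triangular, so that the subspace and the
 quotient are again $\sigma$\dash modules. Hence $\sigma$\dash modules form
 a rigid abelian tensor category with $\End(\1)=k(t)$.
\end{void}

\begin{definition}
 A basis of a $\sigma$\dash module is \emph{good} if the matrix $S$ lies
 in $\GL_r(K[t,1/(t-\theta)])$. A \emph{$t$\dash motif} is a
 $\sigma$\dash module that has a good basis. The full subcategory of
 $t$\dash motifs is denoted by $\tM(K)$.
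\end{definition}

\begin{void}
 This is the isogeny category of \cite{Taelman09}. The objects there are
 pairs $(M,i)$, with $i\in\ZZ$ and $M$ a free $K[t]$\dash module on which
 $\sigma$ has determinant $c(t-\theta)^j$, $c\in K^\times$. Send $(M,i)$ to
 $M\otimes K(t)$ with the operator $(t-\theta)^i\sigma$. Every
 $t$\dash motif in our sense arises in this way. Lemma \ref{denom} says
 that the functor is fully faithful once the modules of morphisms have
 been tensored with $k(t)$.
\end{void}

\begin{lemma}\label{closed}
 Sums, tensor products, duals, subobjects and quotients of
 $t$\dash motifs are $t$\dash motifs.
\end{lemma}

\begin{proof}
 The first three are clear from the matrices. Let $U\subset V$ be
 $\sigma$\dash stable and let $\Lambda$ be the $K[t]$\dash span of a good
 basis of $V$. Every basis of $\Lambda$ is good, and we may choose one that
 extends a basis of the direct summand $U\cap\Lambda$. Then $S$ is block
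 triangular and invertible over $K[t,1/(t-\theta)]$, so both diagonal
 blocks are invertible over this ring.
\end{proof}

\section{The Group $\Gamma_K$ and Artin {\it t}-Motifs}\label{galois}

\subsection{The Fibre Functor}

Let $E$ be $L$ or $K^s(t)$. We say that a $t$\dash motif $V$ is
\emph{trivial over $E$} if $V_E=V\otimes_{K(t)}E$ has a
$\sigma$\dash invariant basis.

\begin{definition}
 A $t$\dash motif is \emph{analytically trivial} if it is trivial over
 $L$, and \emph{Artin} if it is trivial over $K^s(t)$. The analytically
 trivial ones form a full subcategory $\tMat(K)$, and we put
 $H(V)=(V_L)^\sigma$.
\end{definition}

The Carlitz $t$\dash motif, with $S=t-\theta$, has the invariant vector
$c\prod_{i\geq0}(1-t/\theta^{q^i})$, where $c^{q-1}=-1/\theta$. So
analytic triviality and $H$ agree with the notions of \cite{Taelman09},
which are extended from $M$ to $(M,i)$ by twisting.

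\begin{lemma}\label{trivial}
 The $t$\dash motifs that are trivial over $E$ are closed under sums,
 tensor products, duals, subobjects and quotients. On them
 $V\mapsto(V_E)^\sigma$ is a fibre functor.
\end{lemma}

\begin{proof}
 For any $V$ the map
 \begin{equation}\label{compare}
  (V_E)^\sigma\otimes_{k(t)}E\to V_E
 \end{equation}
 is injective. Indeed, suppose there is an $E$\dash linear relation
 between invariant vectors that are independent over $k(t)$. Take a
 shortest one, with one coefficient equal to $1$. Applying $\sigma$ and
 subtracting shows that all its coefficients lie in $E^\tau=k(t)$, which
 is absurd.

 Thus $\dim(V_E)^\sigma\leq\dim V$. Equality holds if and only if
 (\ref{compare}) is bijective, that is, if and only if $V$ is trivial over
 $E$. For such a $V$ and a subobject $U$, left exactness gives
 \[ \dim V=\dim(V_E)^\sigma\leq
    \dim(U_E)^\sigma+\dim((V/U)_E)^\sigma\leq\dim V. \]
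 So $U$ and $V/U$ are trivial over $E$ and the functor is exact. It is
 faithful by (\ref{compare}). Finally, invariant bases induce invariant
 bases of sums, tensor products and duals.
\end{proof}

With $E=L$ we obtain:

\begin{theorem}\label{duality}
 The category $\tMat(K)$ is neutral Tannakian over $k(t)$, and $H$
 identifies it with the category of representations of an affine group
 scheme $\Gamma_K$.\qed
\end{theorem}

\subsection{The Map to the Galois Group}

If $V$ is Artin then $H(V)=(V_{K^s(t)})^\sigma$. The group $G_K$ acts on
this space through a finite quotient, since an invariant basis is defined
over a finite extension of $K$.

\begin{proposition}\label{artin}
 The functor $H$ is a tensor equivalence from Artin $t$\dash motifs to
 representations of $G_K$. It induces a faithfully flat homomorphism
 $\pi\colon\Gamma_K\to G_K$.
\end{proposition}

\begin{proof}
 For a representation $W$ of $G_K$ put
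 \[ D(W)=\big(W\otimes_{k(t)}K^s(t)\big)^{G_K},\qquad
    \sigma=1\otimes\tau. \]
 Choose a $G_K$\dash stable $k[t]$\dash lattice $W_0\subset W$ and let
 $M=(W_0\otimes_{k[t]}K^s[t])^{G_K}$. Galois descent gives
 $M\otimes_KK^s=W_0\otimes_{k[t]}K^s[t]$. Hence $M$ is a
 $K[t]$\dash lattice in $D(W)$ on which the matrix of $\sigma$ is
 invertible over $K[t]$. So $D(W)$ is an Artin $t$\dash motif, and
 $H(D(W))=W$. Conversely, if $V$ is Artin, taking $G_K$\dash invariants in
 the isomorphism (\ref{compare}) for $E=K^s(t)$ gives $D(H(V))=V$.

 Artin $t$\dash motifs are closed under subobjects by Lemma
 \ref{trivial}, so the homomorphism $\pi$ defined by $D$ is faithfully
 flat.
\end{proof}

\section{Finite Quotients of $\Gamma_K$}\label{components}

\subsection{Tensor Squares}

\begin{proposition}\label{key}
 An analytically trivial $t$\dash motif $V$ with $V\otimes V\approx nV$
 is Artin.
\end{proposition}

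\begin{proof}
 We may assume $V\neq0$. Let $S$ be the matrix of $\sigma$ in a good
 basis, so that $\sigma^m$ has matrix
 $S_m=S\tau(S)\cdots\tau^{m-1}(S)$, with $S_0=1$.

 \emph{One: the $S_m$ have bounded degree.} Let $F$ be the matrix of an
 isomorphism $nV\to V\otimes V$. By Lemma \ref{denom} there is a non-zero
 $h\in k[t]$ such that $A=hF$ and $B=hF^{-1}$ have entries in $K[t]$. Put
 $P_m=h^2S_m$. Since the isomorphism commutes with $\sigma^m$, we have
 $S_m\otimes S_m=F\,(1_n\otimes S_m)\,\tau^m(F^{-1})$, that is,
 \[ P_m\otimes P_m=A\,(1_n\otimes P_m)\,\tau^m(B). \]
 The square of each entry of $P_m$ occurs on the left. If the worst pole
 of $P_m$ at some prime of $K[t]$ had order $e>0$, the left side would have
 a pole of order $2e$ there and the right side one of order at most $e$.
 So $P_m$ has entries in $K[t]$. Write $\deg$ for the largest degree of an
 entry. Then $2\deg P_m\leq\deg A+\deg P_m+\deg B$, and hence
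 \[ \deg P_m\leq\deg A+\deg B\qquad\text{for all $m$.} \]

 The $P_m$ therefore lie in a finite dimensional $K$\dash vector space.
 Take a non-trivial relation
 \[ a_0P_0+a_1P_1+\cdots+a_dP_d=0,\qquad a_m\in K, \]
 with $d$ minimal. Then $P_0,\ldots,P_{d-1}$ are independent over $K$. So
 are their images under $\tau$, as the minors of the array of coefficients
 are just raised to the $q$\dash th power. Since $P_{m+1}=S\tau(P_m)$, it
 follows that $P_1,\ldots,P_d$ are independent. Thus $a_0\neq0$.

 \emph{Two: the inverse period matrix is a polynomial.} Let $\Phi$ be the
 matrix over $L$ such that the columns of $\Phi^{-1}$ are a chosen
 invariant basis of $V_L$. Then $\tau(\Phi)=\Phi S$. By Lemma \ref{denom}
 we may multiply $\Phi$ by an element of $k[t]$ and assume that its entries
 lie in $T$. From $\tau^m(\Phi)=\Phi S_m$ we get
 \[ a_0\Phi+a_1\tau(\Phi)+\cdots+a_d\tau^d(\Phi)=0. \]
 So each coefficient of each entry of $\Phi$ is a root of the separable
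 polynomial
 \[ a_0X+a_1X^q+\cdots+a_dX^{q^d}. \]
 These roots form a finite subset of $K^s$. The coefficients tend to zero,
 so almost all of them vanish. Hence $\Phi$ has entries in $K^s[t]$, and
 $V$ is trivial over $K^s(t)$.
\end{proof}

\subsection{The Group of Components}

\begin{theorem}\label{main}
 Every homomorphism from $\Gamma_K$ to a finite group scheme over $k(t)$
 factors through $\pi\colon\Gamma_K\to G_K$. Consequently $\pi$ induces an
 isomorphism $\pi_0(\Gamma_K)\to G_K$.
\end{theorem}

Applied to the field $K^s$, this gives:

\begin{corollary}
 Every finite quotient of $\Gamma_{K^s}$ is trivial, and $\Gamma_{K^s}$
 is connected.\qed
\end{corollary}

\begin{proof}[Proof of the Theorem]
 Let $f\colon\Gamma_K\to G$ be a homomorphism with $G$ finite of order $n$,
 not necessarily reduced, and let $W=\mathcal{O}(G)$ be the regular
 representation. The automorphism $(x,y)\mapsto(x,x^{-1}y)$ of $G\times G$
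 turns left translation on both factors into left translation on the
 first, so $W\otimes W\approx nW$. By Proposition \ref{key} the
 $t$\dash motif corresponding to $f^*W$ is Artin. Hence $\ker\pi$ acts
 trivially on $W$. As $W$ is faithful, $f$ kills $\ker\pi$ and factors
 through $G_K$.

 In particular the finite \'etale quotients of $\Gamma_K$ are exactly the
 finite quotients of $G_K$. The limit of the former is $\pi_0(\Gamma_K)$,
 and that of the latter is $G_K$.
\end{proof}

\section{Passing to the Separable Closure}\label{comparison}

Nothing above depends on this section. The functor
$V\mapsto V^s=V_{K^s(t)}$ commutes with $H$, and so defines a
homomorphism $\iota\colon\Gamma_{K^s}\to\Gamma_K$. We determine its image,
and when it is injective.

For a finite Galois extension $K'/K$ and a $t$\dash motif $U'$ over $K'$,
write $\Res U'$ for $U'$ regarded as a vector space over $K(t)$. For
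$g\in G_K$ and a $t$\dash motif $U$ over $K^s$ with matrix $S$, write $gU$
for the one with matrix $g(S)$. If $U=U'\otimes_{K'(t)}K^s(t)$ then
\begin{equation}\label{res}
 (\Res U')^s=\bigoplus_{g\in\Gal(K'/K)}gU.
\end{equation}
The $K'[t]$\dash span of a good basis of $U'$ decomposes in the same way,
so any $K[t]$\dash basis of this span is good. Thus $\Res U'$ is a
$t$\dash motif over $K$. By (\ref{res}), $\Res\1$ is Artin.

\subsection{The Image}

We use Chevalley's theorem: a closed subgroup scheme of an affine
algebraic group is the stabiliser of a line in some representation
\cite[Thm 4.27]{Milne17}.

\begin{proposition}
 The sequence $\Gamma_{K^s}\to\Gamma_K\to G_K\to1$ is exact.
\end{proposition}

\begin{proof}
 Artin $t$\dash motifs become trivial over $K^s$, so the image of $\iota$
 lies in $\ker\pi$. For the converse, apply Chevalley's theorem to the
 image of $\Gamma_{K^s}$ in each algebraic quotient of $\Gamma_K$. It then
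 suffices to show, for $V$ in $\tMat(K)$ and a subobject $U\subset V^s$,
 that $H(U)$ is stable under $\ker\pi$.

 The subspace $U$ comes from a subobject $U'\subset V\otimes_{K(t)}K'(t)$
 for some finite Galois $K'/K$. Then $\Res U'\subset V\otimes\Res\1$, so
 $H(\Res U')$ is a $\Gamma_K$\dash stable subspace of
 $H(V)\otimes H(\Res\1)$. The multiplication map
 $\mu\colon K'(t)\otimes_{K(t)}L\to L$ commutes with $\sigma$ and so
 induces a map
 \[ 1\otimes\mu\colon H(V)\otimes H(\Res\1)\to H(V). \]
 It is equivariant for $\ker\pi$, which acts trivially on $H(\Res\1)$.
 It sends $H(\Res U')$ onto $H(U)$, because after extension of scalars to
 $L$ it sends $U'\otimes_{K(t)}L$ onto $U'\otimes_{K'(t)}L$.
\end{proof}

\subsection{Injectivity}

The obstruction is that a Galois conjugate of an analytically trivial
$t$\dash motif need not be analytically trivial. This can be seen in a
family taken from \cite[Example 3.2.10]{Taelman09}.

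\begin{example}\label{family}
 For $\xi\in K^s$ let $U_\xi$ be the $t$\dash motif over $K^s$ with matrix
 $\left(\begin{smallmatrix}\xi t&1\\1&0\end{smallmatrix}\right)$. It is
 analytically trivial if $\|\xi\|<1$, and it is not if $\|\xi\|>1$.

 Indeed, by Lemma \ref{denom} we need only consider invariant vectors over
 $T$. They are the pairs $(c,\tau(c))$ with $c=\sum c_jt^j\in T$ and
 \[ c_j-c_j^{q^2}=\xi c_{j-1}^q\qquad(j\geq0,\ c_{-1}=0). \]
 If $\|\xi\|<1$, each $c_0\in\FF_{q^2}$ extends to a solution by
 $c_j=\sum_{i\geq0}(\xi c_{j-1}^q)^{q^{2i}}$, and $\|c_j\|\leq\|\xi\|^j$.
 Two values of $c_0$ independent over $k$ give an invariant basis, as one
 sees from the constant term of the determinant. If $\|\xi\|>1$, the first
 non-zero $c_j$ lies in $\FF_{q^2}$ and all later ones have absolute value
 at least $1$. So there is no non-zero solution in $T$.
\end{example}

Recall that $K$ is \emph{henselian} if its absolute value extends uniquely
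to $K^s$, or equivalently if $G_K$ acts on $K^s$ by isometries. Complete
fields are henselian.

\begin{theorem}
 The map $\iota$ is a closed immersion if and only if $K$ is henselian.
\end{theorem}

\begin{proof}
 By \S \ref{notation}, $\iota$ is a closed immersion if and only if each
 $U$ in $\tMat(K^s)$ is a sub-quotient of $V^s$ for some $V$ in
 $\tMat(K)$. This holds for a given $U$ if and only if all the $gU$ are
 analytically trivial. In one direction, $gU$ is a sub-quotient of
 $g(V^s)=V^s$. In the other, choose a model $U'$ over a finite Galois
 extension and take $V=\Res U'$ in (\ref{res}).

 Suppose $K$ is henselian and let $U$ be analytically trivial, with matrix
 $S$ in a good basis. By Lemma \ref{denom} there is a matrix
 $\Psi=\sum\Psi_jt^j$ over $T$ with $\det\Psi\neq0$ and
 $\tau(\Psi)=S^{-1}\Psi$. As $\theta\neq0$, the matrix $S$ is invertible
 over $K^s[[t]]$. Assume inductively that $\Psi_0,\ldots,\Psi_{j-1}$ have
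 entries in $K^s$. Then so does $\tau(\Psi_j)-S(0)^{-1}\Psi_j$. This gives
 a system of equations over $K^s$ for $\Psi_j$ with invertible Jacobian, so
 $\Psi_j$ has entries in $K^s$ too. We may therefore apply any $g\in G_K$
 to $\Psi$. Since $g$ is an isometry, $g(\Psi)$ has entries in $T$, and its
 columns are an invariant basis for $gU$.

 Suppose $K$ is not henselian. Then $\|\eta\|<\|g\eta\|$ for some
 $\eta\in K^s$ and $g\in G_K$. For suitable integers $a>0$ and $b$, the
 element $\xi=\eta^a\theta^b$ satisfies $\|\xi\|<1<\|g\xi\|$. By Example
 \ref{family}, $U_\xi$ is analytically trivial and $gU_\xi=U_{g\xi}$ is
 not.
\end{proof}

For $K=k(\theta)$ one can take for $\xi$ and $g\xi$ the two roots of
$X^2-\theta X+1$. Then $\Res U_\xi$ is not analytically trivial, and this
is the point at which the argument for injectivity in
\cite[Thm 4.2.1]{Taelman09} breaks down.

\begin{thebibliography}{99}

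\bibitem{Anderson86}
G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986),
457--502.

\bibitem{CPTY10}
C.-Y. Chang, M.~A. Papanikolas, D.~S. Thakur and J.~Yu, \emph{Algebraic
independence of arithmetic gamma values and Carlitz zeta values}, Adv.
Math. \textbf{223} (2010), 1137--1154; arXiv:0909.0096.

\bibitem{DM82}
P.~Deligne and J.~S. Milne, \emph{Tannakian categories}, in: Hodge Cycles,
Motives, and Shimura Varieties, Lecture Notes in Math. \textbf{900},
Springer, 1982, 101--228.

\bibitem{FvdP04}
J.~Fresnel and M.~van der Put, \emph{Rigid Analytic Geometry and Its
Applications}, Progr. Math. \textbf{218}, Birkh\"auser, 2004.

\bibitem{HartlJuschka}
U.~Hartl and A.-K. Juschka, \emph{Pink's theory of Hodge structures and the
Hodge conjecture over function fields}, arXiv:1607.01412.

\bibitem{Lang56}
S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math.
\textbf{78} (1956), 555--563.

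\bibitem{LangeStuhler77}
H.~Lange and U.~Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen
der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156} (1977), 73--83.

\bibitem{Milne17}
J.~S. Milne, \emph{Algebraic Groups}, Cambridge Stud. Adv. Math.
\textbf{170}, Cambridge University Press, 2017.

\bibitem{Nori76}
M.~V. Nori, \emph{On the representations of the fundamental group},
Compositio Math. \textbf{33} (1976), 29--41.

\bibitem{Papanikolas08}
M.~A. Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives
and algebraic independence of Carlitz logarithms}, Invent. Math.
\textbf{171} (2008), 123--174.

\bibitem{Taelman09}
L.~Taelman, \emph{Artin $t$-motifs}, J. Number Theory \textbf{129} (2009),
142--157. Statements and numbering are quoted from arXiv:0809.4351.

\bibitem{Taguchi95}
Y.~Taguchi, \emph{The Tate conjecture for $t$-motives}, Proc. Amer. Math.
Soc. \textbf{123} (1995), 3285--3287.

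\bibitem{Tamagawa94}
A.~Tamagawa, \emph{Generalization of Anderson's $t$-motives and Tate
conjecture}, RIMS K\^oky\^uroku \textbf{884} (1994), 154--159.

\end{thebibliography}

\end{document}
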